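\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\bOm}{\mathbf{\Omega}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Global parabolic contactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Sala\v c proved that PCS--structures and conformally Fedosov
structures are locally, and in a locally unique way, quotients of
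parabolic contact structures by transversal infinitesimal
automorphisms. We solve the corresponding global problem without any
assumption of compactness, completeness or integrality. A global
parabolic contactification exists if and only if there is a global
symplectic form in the conformal class and its cohomology class is dual
to an embedded submanifold of codimension two with real weights.
Deformation classes of contactifications correspond bijectively to
cobordism classes of such submanifolds. Both results have a twisted
version for arbitrary conformally symplectic structures.

We then make the criterion explicit. It holds on every compact
symplectic four--manifold, whatever the periods of the form. On compact
formal manifolds it is a condition on cup products. For compact
K\"ahler manifolds of complex dimension at least three it forces
projectivity, although it does not force the K\"ahler class to be
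proportional to a rational class.
\end{abstract}

\subjclass[2020]{Primary: 53D10, 53C15; Secondary: 53D05, 53C10,
57R95, 32J27}
\keywords{PCS--structure, parabolic contact structure,
contactification, Boothby--Wang construction, K\"ahler manifold}

\maketitle

\section{Introduction}\label{1}
Parabolic conformally symplectic structures, or PCS--structures, were
introduced by A.~\v Cap and T.~Sala\v c in \cite{PCS1}. They include
K\"ahler metrics and connections of special symplectic holonomy. The
main result of \cite{PCS2} says that each PCS--structure locally is the
leaf space of a transversal infinitesimal automorphism of a parabolic
contact structure, and that this \emph{parabolic contactification} is
locally unique. The same is proved there for conformally Fedosov
structures. Global contactifications are constructed in \cite{PCS2} for
$\C P^n$ and for the Grassmannian of complex planes. The purpose of the
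present article is to determine exactly when a global contactification
exists, and to classify all of them up to deformation.

The classical source of global contactifications is the construction of
Boothby and Wang \cite{BW}, which applies to integral symplectic forms.
It is used in Section 5.1 of \cite{Fox} to produce contact projective
structures. The closest result to ours that we know of is due to
K.~Grabowska and J.~Grabowski \cite{GG}. They show that a connected
contactification whose Reeb field is \emph{complete} is a principal
bundle with group $\R$ or $S^1$. So in the complete case the periods of
the symplectic form have to be discrete. The existence problem without
completeness is pointed out in Section 3 of \cite{GGKM}. For special
symplectic connections, Theorem B of \cite{CS} provides a global
principal bundle, but its fibers may be disconnected, and then the base
is not the leaf space.

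The notion of a quotient in \cite{Rumin} and \cite{PCS2} asks for
connected fibers, but not for completeness. This turns out to make a
substantial difference. Circle fibers of incommensurable periods can
occur over disjoint open sets, which are separated by a region where
the fibers are intervals. In Theorem \ref{thm:exist} we prove that a
global contactification exists if and only if the symplectic class has
the form $\sum a_i\operatorname{PD}[\Si_i]$, with real numbers $a_i$ and
\emph{pairwise disjoint} cooriented submanifolds $\Si_i$ of codimension
two. Theorem \ref{thm:class} is the global counterpart of local
uniqueness: the cobordism class of this weighted submanifold is a
complete invariant up to deformation. If one allows the infinitesimal
automorphism to be defined only up to locally constant factors, both
theorems hold, with twisted coefficients, for all PCS--structures and
all conformally Fedosov structures. The proofs combine an averaging of
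sections over the interval fibers with the usual description of the
Euler class by zeros of a section \cite{BT} and with ideas of Thom
\cite{Thom}. The topology of submersions with non--compact fibers is
studied in general in \cite{Meigniez}.

In Section \ref{3} we evaluate the criterion in the presence of a
global symplectic form. Theorem \ref{thm:four} settles dimension four,
where in particular there is no obstruction at all on compact
manifolds. For compact manifolds of any dimension, Theorem
\ref{thm:rational} gives a necessary and sufficient condition in
terms of rational homotopy theory. For formal manifolds it involves
only the cup product on $H^2$.

Section \ref{4} deals with K\"ahler metrics, whose contactifications
are Sasakian manifolds that need not be complete. By \cite{GG} and
Kodaira's embedding theorem, a compact K\"ahler manifold with a
complete contactification is projective. Theorem \ref{thm:kahler} shows
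that completeness can be dropped from this statement in every complex
dimension $n\geq 3$, while for $n=2$ every compact K\"ahler manifold
has a contactification. The case $n=3$ uses the bimeromorphic
classification of non--algebraic K\"ahler threefolds.

\section{Global contactification of PCS--structures}\label{2}
We first reduce the problem to a question on closed two--forms with
values in a flat line bundle, and then answer that question. All
manifolds are Hausdorff, second countable and without boundary. A
submanifold is called closed if it is closed as a subset.

\subsection{Parabolic contactifications}\label{2.1}
Throughout, $M$ is connected and of dimension $2n\geq4$. A
\emph{conformally symplectic structure} is a line subbundle
$\ell\subset\La^2T^*M$ which is locally spanned by symplectic forms.
These forms are unique up to locally constant factors, so they are the
parallel sections of a flat connection on $\ell$. We put $L:=\ell^*$.
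The inclusion of $\ell$ is a closed $L$--valued two--form $\bOm$, and so
defines a class $[\bOm]\in H^2(M;L)$. A global nowhere vanishing closed
section $\om$ of $\ell$ trivializes the flat bundle $L$ and identifies
$\bOm$ with $\om$.

Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be a contact grading of a real
simple Lie algebra not of type $C_n$, and let $G_0\to CSp(\g_{-1})$ be
as in Section 2.1 of \cite{PCS2}. A \emph{PCS--structure} is a
$G_0$--structure $(\G_0\to M,\theta)$ whose induced line subbundle of
$\La^2T^*M$ is conformally symplectic. A parabolic contact structure of
the same type on a contact manifold $(M^\#,H)$ is a $G_0$--structure
$\G_0^\#$ on $H\oplus(TM^\#/H)$, whose soldering form
$(\theta^\#_{-1},\theta^\#_{-2})$ takes the Levi bracket to the bracket
of $\g_{-1}\oplus\g_{-2}$. In type $C_n$ one uses \emph{conformally
Fedosov structures} instead. By Section 3.1 of \cite{PCS2}, these amount
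to torsion--free connections $\nabla$ preserving $\ell$. Their
counterparts on $M^\#$ are contact projective structures.

A (global) \emph{parabolic contactification} consists of a parabolic
contact structure on a manifold $M^\#$, an infinitesimal automorphism
$\xi$ transversal to $H$, and a surjective submersion $q:M^\#\to M$
with connected fibers and $\ker Tq=\R\xi$, which induces the given
structure on $M$. In the PCS--case, $q$ comes with a morphism
$q_0:\G_0^\#\to\G_0$ of principal bundles, whose fibers are the flow
lines of the lift of $\xi$, such that $q_0^*\theta$ restricts to
$\theta^\#_{-1}$. See Sections 2.4 and 3.3 of \cite{PCS2}. We use two
facts from the local theory.

\begin{itemize}
\item[(A)] If $\al_\xi$ is the contact form with $\al_\xi(\xi)=1$, then
$d\al_\xi=q^*\om_\xi$ for a symplectic form $\om_\xi$ spanning $\ell$
(\cite{Rumin}, Proposition 2.2).
\item[(B)] Let $q:M^\#\to M$ be a quotient of a contact manifold by a
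transversal infinitesimal contactomorphism $\xi$, which induces $\ell$.
Then any PCS--structure or conformally Fedosov structure with
underlying structure $\ell$ lifts to $M^\#$, making $q$ a parabolic
contactification (\cite{PCS2}, Sections 2.7 and 3.3).
\end{itemize}

The lift in (B) is the pullback of the $G_0$--structure, respectively of
$\nabla$, along $H\cong q^*TM$. In the first case $\theta^\#_{-2}$ is
then determined by the Levi bracket. In the second case one takes the
contact projective class of the resulting partial connection. So the
lift depends only on $H$ and $q$. Every parabolic contactification is of
this form. In the PCS--case this is immediate from the definition, and
in type $C_n$ it is how the induced connection is obtained in Section
3.3 of \cite{PCS2}.

By (A), a parabolic contactification can exist only if $L$ is trivial
as a flat bundle. The following notion removes this restriction.

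\begin{definition}
A \emph{twisted parabolic contactification} is a parabolic contact
manifold $M^\#$ with a map $q:M^\#\to M$ (and a morphism $q_0$ in the
PCS--case) such that $M$ is covered by open sets $V$ for which
$q^{-1}(V)\to V$ is a parabolic contactification with respect to some
infinitesimal automorphism $\xi_V$.
\end{definition}

\begin{definition}
Let $B$ be a manifold, $L\to B$ a flat real line bundle and
$F\in\Omega^2(B,L)$ a closed form. A \emph{realization} of $F$ is a
surjective submersion $q:N\to B$ with connected one--dimensional fibers
together with a form $\al\in\Omega^1(N,q^*L)$, which is nowhere zero on
$\ker Tq$ and satisfies $d\al=q^*F$.
\end{definition}

\begin{prop}\label{prop:reduce}
Up to isomorphism over $M$, twisted parabolic contactifications
correspond bijectively to realizations of $\bOm$. If $\ell$ is spanned
by a global symplectic form $\om$, then each of them is a parabolic
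contactification for a unique $\xi$ with $\om_\xi=\om$.
\end{prop}
\begin{proof}
Two local infinitesimal automorphisms spanning $\ker Tq$ differ by a
factor whose derivative vanishes on $H$, so this factor is locally
constant. Multiplying $\xi$ by a constant divides both $\al_\xi$ and
$\om_\xi$ by that constant. Writing $\om_\xi^*$ for the section of $L$
dual to $\om_\xi$, we see that $\al:=\al_\xi\otimes\om_\xi^*$ is globally
defined. By (A) it realizes $\bOm$.

Conversely, consider a realization of $\bOm$. In a local parallel
trivialization of $L$, the form $\al$ is a contact form whose Reeb field
spans $\ker Tq$. The lifts from (B) depend only on $H=\ker\al$ and $q$,
so they fit together. The two constructions are inverse to each other.
If $\om$ exists globally, so does the corresponding Reeb field.
\end{proof}

\subsection{The fibers of a realization}\label{2.2}
Fix a realization $(q:N\to B,\al)$ of $F$. For $v\in L_x$ there is a
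unique vector field on the fiber $N_x$ on which $\al$ takes the value
$v$. We write $y+v$ for its time--one flow applied to $y\in N_x$,
whenever this is defined, and call these maps \emph{translations}.

For a local section $s$ of $q$, the map $v\mapsto s(x)+v$, $v\in L_x$,
is a local diffeomorphism from an open subset of $L$ to $N$. If $L$ is
locally trivialized by a parallel section, then the vertical field $\xi$
with $\al(\xi)=1$ preserves $\al$ by Cartan's formula. Hence $\al$ pulls
back to $s^*\al+dt$ under $(x,t)\mapsto s(x)+t$. For local sections $g$
of $L$ this gives
\begin{equation}\label{gauge}
(s+g)^*\al=s^*\al+dg .
\end{equation}
Each fiber is a single orbit of $\xi$. If $N_x$ is not compact, then
$v\mapsto y+v$ identifies an open interval in $L_x$ with $N_x$. If
$N_x$ is compact, it identifies $L_x/\La_x$ with $N_x$ for a lattice
$\La_x\subset L_x$. For trivial $L$, the positive generator of $\La_x$
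is the \emph{period} of the fiber. In that case, the next lemma is
contained in Sections 4 and 5 of \cite{GG}.

\begin{lemma}\label{lem:circles}
The set $U\subset B$ of points with compact fiber is open. Over $U$, the
lattices $\La_x$ are locally generated by a parallel section of $L$, and
$q$ is locally isomorphic to $L/\La\to U$.
\end{lemma}
\begin{proof}
Work near $x\in U$ in a parallel trivialization of $L$, with
$\La_x=a\Z$ and a local section $s$. The section $s+a$ is defined near
$x$ and agrees with $s$ at $x$. So $s+a=s+h$ near $x$ for a smooth
function $h$ with $h(x)=0$. Then $s+(a-h)=s$, and \eqref{gauge} shows
that $h=0$ on a neighborhood $V$ of $x$. We obtain a local
diffeomorphism $V\times\R/a\Z\to N$. It is injective on the compact set
$\{x\}\times\R/a\Z$, and hence injective after shrinking $V$. Its image
is $q^{-1}(V)$, because the fibers are connected.
\end{proof}

Give each compact fiber the translation invariant metric of length
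$2\pi$. By the lemma, $q^{-1}(U)$ then is the unit circle bundle of a
Euclidean vector bundle $E\to U$ of rank two. Note that the lemma does
not relate the lattices over different components of $U$.

\subsection{Weighted submanifolds and singular sections}\label{2.3}
Let $\Si\subset B$ be a closed embedded submanifold of codimension two,
possibly empty or disconnected, with normal bundle $\pi:\nu\to\Si$. By
a \emph{tube} $T$ around $\Si$ we mean the open unit disc bundle in a
tubular neighborhood $\nu\hookrightarrow B$, for a fiber metric such
that the closed unit disc bundle $\overline T$ is closed in $B$. Every
neighborhood of $\Si$ contains such a set $\overline T$.

\begin{definition}
A \emph{weight} on $\Si$ assigns to each $x\in\Si$ and each orientation
$o$ of $\nu_x$ a non--zero element $a(o)\in L_x$, such that
$a(-o)=-a(o)$ and $a(o)$ is locally parallel along $\Si$. We call
$(\Si,a)$ a \emph{weighted submanifold}. Its \emph{dual class} in
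$H^2(B;L)$ is the class of a closed two--form supported in a tube, whose
integral over each normal disc, oriented by $o$, equals $a(o)$.
\end{definition}

The dual class is well defined by the Thom isomorphism with twisted
coefficients, compare with Sections 6 and 7 of \cite{BT}. If $L$ is
trivial, a weight amounts to a coorientation and a number $a_i>0$ for
each component $\Si_i$. The dual class then is the locally finite sum
$\sum a_i\operatorname{PD}[\Si_i]$.

A \emph{singular section} of a realization consists of a closed
submanifold $\Si\subset B$ of codimension two with $\Si\subset U$, and a
smooth section $\si$ of $q$ over $B\setminus\Si$, subject to the
following condition. Near $\Si$ we have $\si=s/|s|$ for a section $s$ of
$E$ which is transversal to the zero section and has zero set $\Si$.
Using a partition of unity, one can choose such an $s$ on all of $U$.
The derivative $ds:\nu_x\to E_x$ takes an orientation $o$ of $\nu_x$ to
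an orientation $ds(o)$ of the circle $N_x$. This is the direction in
which $\si$ winds around $\Si$, so it does not depend on $s$. We put
\[
a(o):=-\int_{(N_x,\,ds(o))}\al\ \in L_x .
\]
By Lemma \ref{lem:circles} this is a weight, and we call $(\Si,a)$ the
\emph{divisor} of $\si$. If $\Si$ is transversal to a hypersurface
$Y\subset B$, then $\si$ restricts to a singular section over $Y$ with
divisor $(\Si\cap Y,a)$.

The point of the next lemma is that the divisor can be kept away from
the boundary of $U$, about which we have no information.

\begin{lemma}\label{lem:section}
Let $(q:N\to B,\al)$ be a realization of $F$.

(1) There is a singular section. One may require either that it agrees
near a closed set $A\subset B$ with a singular section $\si_A$ given on
an open neighborhood $O$ of $A$, or that its divisor is transversal to a
given closed hypersurface.

(2) The divisor of any singular section has dual class $[F]$.
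\end{lemma}
\begin{proof}
(1) We allow $A=O=\emptyset$. Put $C:=B\setminus U$. We first construct
a smooth section of $q$ near the closed set $C$. Choose local sections
$s_j:V_j\to N$ whose domains cover $B$, such that $s_0$ is $\si_A$ on
the complement of its divisor in $O$, and $V_j\cap A\cap C=\emptyset$
for $j\neq0$. Let $(\rho_j)$ be a subordinate partition of unity with
locally finite supports, and put
$J(x):=\{j:x\in\operatorname{supp}\rho_j\}$.

Let $x\in C$, and let $s$ be a section of $q$ near $x$. Since $N_x$ is
an interval, for each $j\in J(x)$ there is a unique germ $g_j$ at $x$ of
a section of $L$ such that $s_j=s+g_j$. The element
$\sum\rho_j(x)g_j(x)$ is a convex combination of the $g_j(x)$. Hence
\begin{equation}\label{average}
s+\sum_{j\in J(x)}\rho_jg_j
\end{equation}
is defined at $x$, and thus near $x$. Its germ at $x$ is independent of
$s$, since replacing $s$ by $s+h$ replaces $g_j$ by $g_j-h$. If $x'\in C$
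is close to $x$, then $J(x')\subset J(x)$, and $\rho_j$ vanishes near
$x'$ for $j\notin J(x')$. So the same expression \eqref{average}
represents the germ associated to $x'$. We have therefore defined a
continuous section over $C$ of the sheaf of germs of smooth sections of
$q$. A section of a sheaf of sets over a closed subset of a paracompact
space extends to a neighborhood (\cite{Godement}, Th\'eor\`eme
II.3.3.1). This gives a smooth section $\si_C$ of $q$ on an open set
$W\supset C$.

For $x\in A\cap C$ we have $J(x)=\{0\}$. Hence $\si_C$ and $\si_A$ are
defined and equal on an open set $O_1\supset A\cap C$. The closed sets
$A\setminus O_1$ and $C\setminus O_1$ are disjoint, so we may shrink $O$
and $W$ to get $O\cap W\subset O_1$. Then $\si_A$ and $\si_C$ form a
singular section over $O\cup W$, whose divisor does not meet $W$. Write
it as $s/|s|$ over $(O\cup W)\cap U$, and choose a closed neighborhood
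$K$ of $A\cup C$ in $B$ with $K\subset O\cup W$. By the relative
transversality theorem, there is a section $\tilde s$ of $E\to U$ which
is transversal to zero and agrees with $s$ on $K\cap U$. Its zero set
$\Si$ is closed in $U$ and misses the neighborhood $K\cap W$ of $C$, so
it is closed in $B$. Now $\tilde s/|\tilde s|$, extended by $\si_C$ near
$C$, is the required singular section. If $A=O=\emptyset$, then $s$ has
no zeros, and we can also make the restriction of $\tilde s$ to a given
closed hypersurface transversal to zero.

(2) Take a tube $T$ around $\Si$ with $\overline T\subset U$. Let $\chi$
be a function which vanishes near $\Si$ and equals $1$ outside the disc
bundle of radius $1/2$. Since $d\si^*\al=F$ on $B\setminus\Si$, the form
$\Phi:=F-d(\chi\,\si^*\al)$ is supported in $T$, and it represents $[F]$.
Let $\Delta$ be a closed normal unit disc, oriented by $o$, and let
$s_0$ be a section of $q$ over $\Delta$. By Stokes' theorem,
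\[
\int_\Delta\Phi=\int_{\partial\Delta}(s_0^*\al-\si^*\al).
\]
Along $\partial\Delta$, the section $\si$ winds once relative to $s_0$
in the direction $ds(o)$. So by \eqref{gauge} the integral equals
$a(o)$.
\end{proof}

\subsection{Existence of global contactifications}\label{2.4}
Lemma \ref{lem:section} gives a necessary condition for the existence of
a realization. We next show that it is sufficient.

\begin{prop}\label{prop:construct}
Let $(\Si,a)$ be a weighted submanifold of $B$ with dual class $[F]$,
and let $T$ be a tube around $\Si$. Then there is a realization of $F$
with $U=T$ that has a singular section with divisor $(\Si,a)$.
\end{prop}
\begin{proof}
Extend the elements $a(o)$ over the tubular neighborhood by parallel
transport along the fibers of $\nu$. They generate a parallel family of
lattices $\La$. Let $P\to T$ be the unit circle bundle of $\pi^*\nu$. For
$t\in\R$, let $t\,a(o)$ act on the fibers of $P$ as the rotation by the
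angle $-2\pi t$ with respect to $o$. This is independent of $o$, and
defines a simply transitive action of $L_x/\La_x$ on $P_x$, which we
write as addition. Over $T\setminus\Si$ there is the tautological
section $\si(x)=x/|x|$ of $P$.

Choose a fiber metric on $L$ for which the generators of $\La$ have norm
$1$ over $\overline T$, and put
\[
D:=\{v\in L|_{B\setminus\Si}:|v|<1/2\}.
\]
The map $v\mapsto\si(x)+v$ is an open embedding of
$D|_{T\setminus\Si}$ into $P$. Let $N$ be obtained by gluing $D$ and $P$
along this embedding, and let $q:N\to B$ be the projection. The fiber
over $x\in T$ is the circle $P_x$, and the fiber over $x\notin T$ is the
interval $D_x$. Points in different fibers are separated by $q$. Two
points in one fiber both lie in one of the open Hausdorff subsets $P$
and $D$. So $N$ is a Hausdorff manifold, and $q$ is a surjective
submersion with connected fibers. The zero section of $D$ extends $\si$
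to $B\setminus\Si$.

Cover $B$ by the domains of $\si$ and of local sections of $P$, and call
all these sections $s_j:V_j\to N$. The map $v\mapsto s_j(x)+v$ is a
local diffeomorphism from an open subset of $L|_{V_j}$ onto
$q^{-1}(V_j)$. Its local inverses differ by parallel sections of $L$.
Their differentials therefore define a closed $q^*L$--valued one--form
$\al_j$ on $q^{-1}(V_j)$. The differences $\al_j-\al_k$ are closed and
vanish on the connected fibers, so they are pullbacks from $V_j\cap V_k$.
For a subordinate partition of unity on $B$, put
$\al':=\sum\rho_j\al_j$. Over $V_k$ we have
$d\al'=\sum_jd\rho_j\wedge(\al_j-\al_k)$, so $\al'$ realizes some closed
form $F'$.

By construction $\si$ is a singular section with divisor $(\Si,a)$. Lemma
\ref{lem:section}(2) gives $[F']=[F]$, so $F=F'+d\gamma$ for some
$\gamma\in\Omega^1(B,L)$. Then $\al:=\al'+q^*\gamma$ realizes $F$. It
agrees with $\al'$ on the fibers, so the divisor of $\si$ is unchanged.
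\end{proof}

\begin{thm}\label{thm:exist}
Consider a PCS--structure of any type, or a conformally Fedosov
structure, on $M$, with underlying conformally symplectic structure
$\ell$.

(1) There is a twisted parabolic contactification if and only if
$[\bOm]\in H^2(M;\ell^*)$ is dual to a weighted submanifold.

(2) There is a parabolic contactification if and only if $\ell$ is
spanned by a global symplectic form $\om$ and
\[
[\om]=\sum_i a_i\operatorname{PD}[\Si_i]\in H^2(M;\R)
\]
for numbers $a_i>0$ and a locally finite, possibly empty, family of
pairwise disjoint closed cooriented submanifolds $\Si_i$ of codimension
two. In this case it can be chosen such that the fibers are circles of
period $a_i$ over an arbitrarily thin tube around $\Si_i$, and intervals
elsewhere.
\end{thm}
\begin{proof}
By Lemma \ref{lem:section} and Proposition \ref{prop:construct}, the
form $\bOm$ has a realization if and only if its class is dual to a
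weighted submanifold. Both parts now follow from Proposition
\ref{prop:reduce} and fact (A).
\end{proof}

\subsection{Classification up to deformation}\label{2.5}
Any open subset of a realization which meets each fiber in a non--empty
connected set is again a realization. So it is natural to classify up
to a relation coarser than isomorphism. We denote the pullback of $L$ to
$B\times\R$ by $L$ as well.

\begin{definition}
(1) A \emph{deformation} of realizations of $F$ is a realization of a
closed form on $B\times\R$ which restricts to $F$ on each slice
$B\times\{t\}$. \emph{Deformation equivalence} is generated by
isomorphisms over $B$ and by declaring the restrictions of a deformation
to $t=0$ and $t=1$ to be equivalent.

(2) Consider weighted submanifolds of $B\times\R$ which are transversal
to the slices $t=0$ and $t=1$. \emph{Cobordism} of weighted submanifolds
of $B$ is generated by declaring the intersections with these two slices
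to be equivalent.
\end{definition}

Cobordant weighted submanifolds have the same dual class. Via
Proposition \ref{prop:reduce}, the slices of a deformation of
realizations of $\bOm$ form a smooth family of twisted parabolic
contactifications of one fixed structure. The lattices of the circle
fibers are locally constant in such a family by Lemma \ref{lem:circles}.

\begin{thm}\label{thm:class}
For any PCS--structure or conformally Fedosov structure on $M$, taking
the divisor of a singular section induces a bijection from the set of
deformation classes of twisted parabolic contactifications onto the set
of cobordism classes of weighted submanifolds with dual class $[\bOm]$.
If $\ell$ is spanned by a global symplectic form $\om$, this classifies
the parabolic contactifications with $\om_\xi=\om$.
\end{thm}
\begin{proof}
We prove the statement for realizations of any closed form $F$ on $B$.

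Two singular sections of a realization $N$ define a singular section of
$N\times\R$ near $B\times\{0,1\}$. Extending it by Lemma
\ref{lem:section}(1), we see that their divisors are cobordant. The same
lemma gives, for any deformation, a singular section whose divisor is
transversal to $B\times\{0,1\}$. So the map in the theorem is well
defined. It is surjective by Proposition \ref{prop:construct}.

Consider a weighted submanifold of $B\times\R$ which is a cobordism
between weighted submanifolds with dual class $[F]$. Its dual class is
the pullback of $[F]$, since restriction to a slice is an isomorphism in
cohomology. Proposition \ref{prop:construct}, applied to the pullback of
$F$, gives a deformation whose ends have the two given divisors. To
prove injectivity, it thus suffices to show that realizations $(N,\al)$
and $(N',\al')$ of $F$ are equivalent if they have singular sections
$\si$ and $\si'$ with the same divisor $(\Si,a)$.

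Write $\si=s/|s|$ and $\si'=s'/|s'|$ near $\Si$. On a thin tube $T$,
Hadamard's lemma writes both $s$ and $s'$ as images of the tautological
section of $\pi^*\nu$ under bundle isomorphisms. So there is an
isomorphism $\Psi:E\to E'$ over $T$ with $\Psi s=s'$, which equals
$ds'\circ(ds)^{-1}$ along $\Si$. Let $\Psi=RS$ be the polar
decomposition, with $R$ orthogonal and $S$ positive definite. Equality
of the weights means that $R:N_x\to N'_x$ commutes with translations for
$x\in\Si$. Since the lattices are parallel, this holds for all $x\in T$.
On $T\setminus\Si$ we have $\langle Rs,s'\rangle=\langle s,Ss\rangle>0$.
Moving along the shorter arc, we can therefore write $R\si=\si'+g$ for a
smooth section $g$ of $L$ over $T\setminus\Si$. Put $\si'':=\si'+\chi g$,
where $\chi$ is supported in $T$ and equals $1$ on an open neighborhood
$T_1$ of $\Si$. This is a section of $N'$ over $B\setminus\Si$, which
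agrees with $R\si$ over $T_1\setminus\Si$.

Choose an open neighborhood $D$ of the zero section in
$L|_{B\setminus\Si}$, with intervals as fibers, on which the maps
$v\mapsto\si+v$ and $v\mapsto\si''+v$ are defined and injective. The set
$N_0:=q^{-1}(T_1)\cup(\si+D)$ is open in $N$ and has non--empty
connected fibers. The maps $R$ and $\si+v\mapsto\si''+v$ fit together to
a diffeomorphism $f$ of $N_0$ onto an open subset $N_0'\subset N'$. It
covers the identity and commutes with small translations. The form
$f^*\al'-\al$ is closed and vanishes on the fibers, so it equals
$q^*\gamma$ for a closed form $\gamma$ on $B$. Now $\al+t\,q^*\gamma$ on
$N_0\times\R$ realizes $F+dt\wedge\gamma$, so $N_0$ and $N_0'$ are
equivalent. Finally, the open subset
$(N_0\times\R)\cup(N\times(\frac12,\infty))$ of $N\times\R$ is a
deformation from $N_0$ to $N$, and likewise for $N_0'$ and $N'$.
\end{proof}

\section{Cohomological criteria}\label{3}
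Except in the last example of Section \ref{3.4}, we now assume that
$\ell$ is spanned by a global symplectic form $\om$. By Theorem
\ref{thm:exist}, existence of a parabolic contactification depends only
on $M$ and $[\om]$, and we simply say that $(M,\om)$ \emph{has a
contactification}. Every symplectic manifold occurs here, since a
symplectic connection defines a conformally Fedosov structure.

\subsection{Wedges of projective spaces}\label{3.1}
For a countable set $I$, let $W_I$ be the wedge of copies of
$\C P^\infty$ indexed by $I$, with its CW--topology. We write $W_k$ if
$I=\{1,\dots,k\}$, and denote by $x_i\in H^2(W_I;\Z)$ the generator
belonging to the $i$th copy. The following is a version of the
Pontryagin--Thom construction \cite{Thom}.

\begin{lemma}\label{lem:wedge}
$(M,\om)$ has a contactification if and only if
$[\om]=f^*(\sum a_ix_i)$ for a continuous map $f:M\to W_I$ and real
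numbers $a_i$. In this case there is one whose periods are among the
numbers $|a_i|$.
\end{lemma}
\begin{proof}
Given a weighted submanifold dual to $[\om]$, collapse the complement of
a tube to a point. Map the Thom space of each component to its own copy
of $\C P^\infty=K(\Z,2)$ by the Thom class. This defines $f$.

Conversely, the hyperplane bundle on $\C P^\infty$ has a section which
does not vanish at the base point. Pull both back along $f$ followed by
the projection to the $i$th copy. This gives a complex line bundle on
$M$ with Chern class $f^*x_i$ and a continuous section with zero set
$Z_i$. The closed sets $Z_i$ are disjoint. They form a locally finite
family, because a compact subset of $W_I$ lies in a finite subwedge.
Hence they have disjoint open neighborhoods which form a locally finite
family. Approximate the $i$th section by a smooth section transversal to
zero whose zero set $\Si_i$ lies in the $i$th neighborhood. Then
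$\operatorname{PD}[\Si_i]=f^*x_i$. Omit $\Si_i$ if $a_i=0$, reverse its
coorientation if $a_i<0$, and apply Theorem \ref{thm:exist}.
\end{proof}

\subsection{Dimension four}\label{3.2}
Integration of $\om$ defines the \emph{period homomorphism}
$H_2(M;\Z)\to\R$, whose image is the \emph{period group} of $\om$.

\begin{thm}\label{thm:four}
A connected symplectic four--manifold has a contactification if and only
if its period homomorphism factors through a free abelian group.

In particular, every compact symplectic four--manifold has a
contactification. In the compact case, the smallest possible number of
distinct periods of circle fibers equals the rank of the period group.
\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{lem:wedge}, since $H_2(W_I;\Z)$ is
free abelian. For the converse, let $K_I$ be the weak product of copies
of $\C P^\infty$ indexed by $I$. It is an Eilenberg--MacLane space
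$K(\bigoplus_I\Z,2)$, and its three--skeleton lies in $W_I$.

Let $M$ be non--compact, and let the period homomorphism factor through
$h:H_2(M;\Z)\to\bigoplus_I\Z$. We may take $I$ to be countable. By the
universal coefficient theorem, $h$ is induced by a map $M\to K_I$, and
$[\om]$ is the pullback of a real class under this map. Since $M$ has
the homotopy type of a complex of dimension at most three, the map can
be deformed into $W_I$. So Lemma \ref{lem:wedge} applies.

Let $M$ be compact, with period group of rank $r$. Then $[\om]$ lies in
the real span of an $r$--dimensional subspace of $H^2(M;\Q)$. The
restriction of the intersection form to this subspace can be
diagonalized over $\Q$. Clearing denominators, we get
$c_1,\dots,c_r\in H^2(M;\Z)$ with $[\om]=\sum a_ic_i$ and
$c_ic_j=0\in H^4(M;\Z)\cong\Z$ for $i\neq j$. These classes define a map
$M\to K_r$. The pair $(K_r,W_r)$ is $3$--connected, and
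$\pi_4(K_r,W_r)\cong H_4(K_r,W_r;\Z)$ is freely generated by the
products of two distinct two--cells. The only obstruction to deforming
the map into $W_r$ is the primary one, in $H^4(M;\pi_4(K_r,W_r))$. Its
components are the products $c_ic_j$ for $i<j$, so it vanishes. Lemma
\ref{lem:wedge} now gives a contactification with at most $r$ distinct
periods.

On the other hand, Lemma \ref{lem:section} shows that the period group
of $\om$ is contained in the group generated by the periods of the
circle fibers of any contactification. So there are at least $r$ of
them.
\end{proof}

\subsection{Compact manifolds of any dimension}\label{3.3}
We use rational homotopy theory as presented in \cite{FHT}. Let
$A_{PL}(M)$ be the algebra of rational polynomial forms on $M$. Recall
that $M$ is \emph{formal} if this algebra is connected to $H^*(M;\Q)$ by
a chain of quasi--isomorphisms. Let $\mathcal M_k$ be the minimal
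Sullivan model of
\[
H^*(W_k;\Q)=\Q[x_1,\dots,x_k]/(x_ix_j:i\neq j),
\]
viewed as a differential graded algebra with zero differential.

\begin{thm}\label{thm:rational}
Let $(M,\om)$ be a compact symplectic manifold.

(1) It has a contactification if and only if, for some $k$, there is a
morphism $\mathcal M_k\to A_{PL}(M)$ of differential graded algebras such
that $[\om]$ lies in the real span of the images of $x_1,\dots,x_k$.

(2) If it has a contactification, then
\begin{equation}\label{cup}
[\om]=\sum_{i=1}^ka_ic_i\quad\text{with }a_i\in\R,\ c_i\in H^2(M;\Q),\
c_ic_j=0\text{ for }i\neq j.
\end{equation}
If $M$ is formal, the converse holds as well.
\end{thm}
\begin{proof}
(1) The space $W_k$ is formal, being a wedge of formal spaces, so
$\mathcal M_k$ is its minimal model. Since $M$ is compact, any map
$M\to W_I$ has values in a finite subwedge. So necessity follows from
Lemma \ref{lem:wedge}.

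Conversely, a morphism $\mathcal M_k\to A_{PL}(M)$ is adjoint to a map
from $M$ to the spatial realization of $\mathcal M_k$. As $W_k$ is
simply connected and of finite type, this realization is a
rationalization of $W_k$, see Section 17 of \cite{FHT}. No condition on
$\pi_1(M)$ is needed for the adjunction. Let $\psi_m:W_k\to W_k$ be a
wedge of based self--maps of $\C P^\infty$ with $\psi_m^*x_i=mx_i$. It
acts on $H_{2j}(W_k;\Z)$ as multiplication by $m^j$. Thus the mapping
telescope of $\psi_2,\psi_3,\psi_4,\dots$ is simply connected with
reduced integral homology $\tilde H_*(W_k;\Q)$, so it is a
rationalization of $W_k$, too. By compactness, a map from $M$ to the
telescope has values in a finite stage, and this stage retracts onto a
copy of $W_k$. We obtain $f:M\to W_k$ such that the classes $f^*x_i$ are
non--zero multiples of the given images of the $x_i$. Now Lemma
\ref{lem:wedge} applies.

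(2) The first statement follows from (1). Conversely, classes as in
\eqref{cup} define a morphism
$\mathcal M_k\to H^*(W_k;\Q)\to H^*(M;\Q)$. Morphisms from a Sullivan
algebra lift up to homotopy through quasi--isomorphisms (\cite{FHT},
Section 12). If $M$ is formal, we may choose the chain of
quasi--isomorphisms to induce the identity in cohomology. We then get a
morphism $\mathcal M_k\to A_{PL}(M)$ which takes $x_i$ to $c_i$ in
cohomology.
\end{proof}

\subsection{Examples}\label{3.4}
(1) Give $S^2\times S^2$ a product form with areas $A>B>0$. The diagonal
and the graph of the antipodal map are disjoint. With suitable
coorientations and the weights $(A+B)/2$ and $(A-B)/2$, they are dual to
$[\om]$. So there is a contactification with these two periods. If $A/B$
is irrational, there is none with complete Reeb field, by \cite{GG}.

(2) Let $M$ be the blow--up of $\C P^n$ in finitely many points. The
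exceptional divisors and a hyperplane which misses the points are
disjoint, and their dual classes span $H^2(M;\R)$. So every symplectic
form on $M$ has a contactification. In particular, non--discrete period
groups occur in all dimensions.

(3) A torus $T^{2n}$ with $n\geq3$ has a contactification if and only if
$[\om]$ is proportional to a rational class. Sufficiency is classical.
For necessity, we note that \eqref{cup} gives $c_i[\om]=a_ic_i^2$ on any
manifold, and hence
\begin{equation}\label{square}
z_i^2=[\om]^2\qquad\text{for }z_i:=2a_ic_i-[\om].
\end{equation}
On the torus, represent $z_i$ and $[\om]$ by constant forms $z$ and $w$,
so $w$ is non--degenerate. Insert a vector $v$ into $z^2=w^2$ and wedge
with $i_vz$ to get $i_vz\wedge i_vw\wedge w=0$. For $n\geq3$, wedging
with $w$ is injective on two--forms. So $i_vz$ is a multiple of $i_vw$
for every $v$. Thus $z$ is a multiple of $w$, and $z=\pm w$. Each
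$a_ic_i$ is therefore $0$ or $[\om]$. In particular, the local existence
theorem of \cite{PCS2} fails globally even for flat K\"ahler metrics.

(4) Let $M$ be the complement of a dyadic solenoid in $S^4$. By
Alexander duality, $H_2(M;\Z)\cong\Z[\frac12]$ and $H^2(M;\R)\cong\R$.
Since $M$ is an open subset of $\R^4$, Gromov's $h$--principle for open
almost complex manifolds (\cite{EM}, Section 10.2) gives a symplectic
form in any non--zero class. There is no non--zero homomorphism
$\Z[\frac12]\to\Z$, so by Theorem \ref{thm:four} there is no
contactification.

(5) A locally conformally K\"ahler metric defines a PCS--structure with
$G_0=CU(n)$. We use two such metrics from \cite{Tricerri}. The first
lives on the blow--up in one point of a Hopf surface
$S^1\times S^3$. Here $L$ has infinite holonomy, so
$H^*(S^1\times S^3;L)=0$, and $H^2(M;L)$ is spanned by the class dual to
the exceptional curve. By Theorem \ref{thm:exist}(1) there is a twisted
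parabolic contactification.

The second lives on an Inoue surface of type $S^0$. This surface has an
infinite cyclic cover $T^3\times\R$, which is the quotient of
$\{\operatorname{Im}\zeta_1>0\}\times\C$ by a lattice of translations in
$\R\times\C$. The pullback of $\ell$ to the cover is spanned by
\[
\tilde\om=i(\operatorname{Im}\zeta_1)^{-3}d\zeta_1\wedge d\bar\zeta_1
+i\,d\zeta_2\wedge d\bar\zeta_2 ,
\]
and a generator of the deck group multiplies $\tilde\om$ by a positive
constant different from $1$. Along a component of a weighted
submanifold, the holonomy of $L$ lies in $\{\pm1\}$, so here it is
trivial. Hence the component lifts to compact cooriented surfaces in
$T^3\times\R$. These have intersection number zero with every
two--cycle, since they can be moved away in the $\R$--direction. If
$[\bOm]$ were dual to a weighted submanifold, $\tilde\om$ would thus be
exact. But it restricts to a non--zero constant form on $T^3$. So there
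is no twisted parabolic contactification, and the compact case of
Theorem \ref{thm:four} does not extend to the twisted setting.

\section{K\"ahler manifolds and their contactifications}\label{4}
A K\"ahler metric is a PCS--structure with $G_0=CU(n)$. Its parabolic
contactifications are strictly pseudoconvex CR--manifolds with a
transversal infinitesimal automorphism. We study them by comparing the
equation \eqref{square} with the Hodge decomposition. This is easy in
complex dimension at least four. Threefolds need a separate argument,
which we give first.

\subsection{Square roots of $[\om]^2$ on threefolds}\label{4.1}
Let $X$ be a compact connected K\"ahler threefold. Let $w$ be a closed
semipositive $(1,1)$--form which is positive on a dense open subset.
Suppose that $z\in H^2(X;\R)$ satisfies $z^2=[w]^2$ and is not of type
$(1,1)$. We call $(X,w,z)$ an \emph{exceptional triple}. Represent $z$
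as $\ph+u+\bar\ph$, with a holomorphic two--form $\ph\neq0$ and a closed
real $(1,1)$--form $u$. Comparing types gives
\begin{equation}\label{types}
[\ph\wedge u]=0,\qquad [u]^2+2[\ph\wedge\bar\ph]=[w]^2 .
\end{equation}
The pullback of an exceptional triple along a surjective holomorphic map
from a compact connected K\"ahler threefold is again exceptional.

\begin{lemma}\label{lem:triple}
For an exceptional triple, the following hold.

(1) There are no closed semipositive $(1,1)$--forms $\ka,\ka'$ with
$\ka\wedge\ka'\neq0$, $\ka\wedge\ph=0$ and
$\int_Xu\wedge\ka\wedge\ka'=0$.

(2) The form $\ph$ is not the pullback of a holomorphic two--form under
a holomorphic map to a compact K\"ahler surface. It is not the wedge
product of two holomorphic one--forms on $X$.

(3) There is no non--constant holomorphic map from $X$ to a compact
curve such that $\ph$ restricts to zero on the general fiber.
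\end{lemma}
\begin{proof}
(1) Let $\om_0$ be a K\"ahler form, and consider the symmetric form
$Q(b,b'):=\int b\wedge b'\wedge\ka$ on $H^{1,1}(X;\R)$. It is the limit
of the analogous forms for the K\"ahler forms $\ka+\epsilon\om_0$. By
the Hodge index theorem, it therefore has at most one positive
eigenvalue. By \eqref{types}, $Q(u,u)=\int w^2\wedge\ka>0$. So $Q$ is
negative semidefinite on $u^\perp$. This space contains $\ka'$, and
$Q(\ka',\ka')\geq0$. Hence $\ka'$ is orthogonal to $u^\perp$ and to $u$,
and so to everything. This contradicts
$Q(\ka',\om_0)=\int\ka\wedge\ka'\wedge\om_0>0$.

(2) If $\ph$ is a pullback from a surface, let $\ka=\ka'$ be the
pullback of a K\"ahler form on that surface. If $\ph=\tau\wedge\eta$,
put $\ka=i\tau\wedge\bar\tau$ and $\ka'=i\eta\wedge\bar\eta$. In both
cases $\ka\wedge\ph=0$, and $[\ka\wedge\ka']$ is a non--zero multiple of
$[\ph\wedge\bar\ph]\neq0$. By \eqref{types}, this contradicts (1).

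(3) Suppose there is such a map. Choose a point over a regular value at
which $\ph\neq0$ and $w>0$, and let $Y$ be the component of the fiber
through this point. Let $t$ be the pullback of a local coordinate on the
curve. Then $\ph\wedge dt=0$, so along $Y$ we have $\ph=\tau\wedge dt$
for a holomorphic one--form $\tau\neq0$ on $Y$. By \eqref{types},
$\ph\wedge u=\bar\partial\psi$ for a $(3,0)$--form $\psi$. View both
sides as $K_X$--valued $(0,1)$--forms, restrict them to $Y$, and
identify $K_X|_Y$ with $K_Y$ using $dt$. This shows that
$\tau\wedge u|_Y=\bar\partial\psi_Y=d\psi_Y$ for a $(2,0)$--form
$\psi_Y$ on $Y$. Hence $[u|_Y]$ is orthogonal to $[i\tau\wedge\bar\tau]$,
which is a non--zero real $(1,1)$--class of square zero. But
$\int_Yu^2=\int_Yw^2>0$ by \eqref{types}. This contradicts the Hodge
index theorem on $Y$.
\end{proof}

Parts (2) and (3) only involve $\ph$. Resolving indeterminacies, we see
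that they remain true for the pullback of $\ph$ to any compact K\"ahler
threefold $X'$ with a dominant meromorphic map $X'\dashrightarrow X$.
For the same reason, the map to a curve in (3) may be meromorphic.

\subsection{Non--algebraic threefolds}\label{4.2}
We need the following consequence of the bimeromorphic classification.
If $X$ is a non--projective compact K\"ahler threefold, then there is a
dominant meromorphic map $X'\dashrightarrow X$ from a smooth compact
K\"ahler threefold of one of these kinds:
\begin{itemize}
\item[(a)] a fibration with general fiber $\C P^1$ over a compact
K\"ahler surface, or the product of a K3 surface and a curve;
\item[(b)] a complex torus;
\item[(c)] a fibration over a curve whose general fiber is a complex
torus;
\item[(d)] a fibration over a smooth projective surface whose general
fiber is an elliptic curve; here $X'\to X$ can be taken holomorphic.
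\end{itemize}
A fibration means a surjective holomorphic map with connected fibers. If
$X$ has algebraic dimension two, its algebraic reduction gives (d), see
Theorem 12.4 of \cite{Ueno}. The remaining threefolds fall under
(a)--(c) by Fujiki's classification \cite{Fujiki}, in the form stated in
Section 1.3 of \cite{Lin}. That statement incorporates the fact that
simple K\"ahler threefolds are bimeromorphic to finite quotients of
tori, see \cite{CHP} and Corollary 1.4 of \cite{DO}.

We also use two standard facts on a fibration $f:X'\to S$ of compact
K\"ahler manifolds, which is smooth with $d$--dimensional fibers over a
dense Zariski open set $S^\circ$. First, if $\beta$ is a closed form of
type $(p+d,d)$, then $f_*\beta$ is a closed current of type $(p,0)$, and
so a holomorphic form on all of $S$. Over $S^\circ$ it is given by
integration along the fibers. Second, by the global invariant cycle
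theorem, the image of $H^1(X';\Q)$ in the cohomology of a smooth fiber
is the subspace invariant under monodromy. (This is Th\'eor\`eme 4.1.1
of \cite{Deligne}, whose proof is valid for compact K\"ahler manifolds.)
Suppose that $S$ is projective and the monodromy on $H^1$ is finite.
After a generically finite base change and a resolution of
singularities, the monodromy is trivial, so every holomorphic one--form
on a smooth fiber extends to a holomorphic one--form on the total space.

\begin{prop}\label{prop:threefold}
If $(X,w,z)$ is an exceptional triple, then $X$ is projective.
\end{prop}
\begin{proof}
Suppose not. Take $X'$ as above, and denote the pullback of $\ph$ to
$X'$ by $\ph$ again. In each case we contradict Lemma \ref{lem:triple}.

(a) On the product of a K3 surface and a curve, all holomorphic
two--forms come from the surface. For a $\C P^1$--fibration $f:X'\to S$,
the fibers carry no non--zero holomorphic one--forms, so $\ph=f^*\ph_0$
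over $S^\circ$. For a K\"ahler form $\om_0$, the form $\ph_0$ is a
constant multiple of $f_*(\ph\wedge\om_0)$, so it extends to $S$. Both
cases contradict part (2) of the lemma.

(b) The form $\ph$ is constant, and every two--form on $\C^3$ is
decomposable. This contradicts (2).

(c) Let $f:X'\to S$ be the fibration, with tori as fibers over
$S^\circ$. The class of the restriction of $\ph$ to these fibers is
locally constant, and it is non--zero by (3). So $\ph$ is non--degenerate
on each of these fibers, and $\ker\ph$ is a holomorphic line field
transversal to them. Transport along this line field realizes the
monodromy by biholomorphisms of a fiber, which preserve the restriction
of a K\"ahler class of $X'$. The monodromy on the integral first
cohomology thus preserves a positive definite inner product, so it is
finite.

After a base change, there are holomorphic one--forms $\eta_1,\eta_2$ on
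$X'$ such that $\ph':=\ph-\eta_1\wedge\eta_2$ restricts to zero on one
fiber over $S^\circ$. Since its class is locally constant, it restricts
to zero on all of them, and $\eta_1,\eta_2$ form a coframe on each.
Holomorphic functions on the fibers are constant, so
\[
\ph'=f^*\tau_1\wedge\eta_1+f^*\tau_2\wedge\eta_2
\]
for holomorphic one--forms $\tau_1,\tau_2$ on $S^\circ$. Now $\tau_1$ is
a constant multiple of
$f_*(\ph'\wedge\eta_2\wedge\bar\eta_1\wedge\bar\eta_2)$, so it extends to
$S$, and likewise for $\tau_2$. Since $\tau_1\wedge\tau_2=0$, we get
$\ph=(\eta_1+f^*\tau_2)\wedge(\eta_2-f^*\tau_1)$, which contradicts (2).

(d) Here we pull back the whole triple to $X'$. Over a small coordinate
patch $V\subset S^\circ$, the fibration $f:X'\to S$ is
$(V\times\C)/(\Z+\Z\la)$ for a holomorphic function $\la$ on $V$ with
positive imaginary part. With coordinates $(s_1,s_2,\zeta)$, write the
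lift of $\ph$ as $\gamma\wedge d\zeta+b\,ds_1\wedge ds_2$, where $\gamma$
is a combination of $ds_1$ and $ds_2$. Invariance under the deck group
says that $\gamma$ is doubly periodic in $\zeta$, and hence independent
of $\zeta$, and that
\[
b(s,\zeta+1)=b(s,\zeta),\qquad
\bigl(b(s,\zeta+\la)-b(s,\zeta)\bigr)ds_1\wedge ds_2=-\gamma\wedge d\la .
\]
So $\partial b/\partial\zeta$ is doubly periodic. Thus $b$ is affine in
$\zeta$ and has period $1$, so it is independent of $\zeta$. It follows
that $\gamma\wedge d\la=0$, and hence $\ph\wedge d\la=0$. The
$j$--invariant of the fibers is a meromorphic function on $S$, and we
have shown that $\ph\wedge d(j\circ f)=0$. By (3), $j$ is constant.

Consequently $\la$ is locally constant and the monodromy is finite.
After a base change, there is a holomorphic one--form $\eta$ on $X'$
with $f_*(i\eta\wedge\bar\eta)=1$. Over $S^\circ$ we can then write
\[
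\ph=f^*\tau\wedge\eta+f^*\ph_0 .
\]
Since $\tau=f_*(i\ph\wedge\bar\eta)$ and
$\ph_0=f_*(i\ph\wedge\eta\wedge\bar\eta)$, both forms are holomorphic on
$S$, and the equation holds on $X'$. By (2), $\tau\neq0$. Let $m$ be the
integral of $u$ over a smooth fiber. If $m=0$, let
$\ka=f^*(i\tau\wedge\bar\tau)$ and let $\ka'$ be the pullback of a
K\"ahler form on $S$. These forms contradict (1). If $m\neq0$, consider
the holomorphic one--form $\rho:=f_*(\eta\wedge u)$. Applying $f_*$ to
the first equation in \eqref{types} shows that the holomorphic form
$\tau\wedge\rho+m\ph_0$ is exact, and hence zero. Then
$\ph=f^*\tau\wedge(\eta-m^{-1}f^*\rho)$, which contradicts (2).
\end{proof}

\subsection{Projectivity without completeness}\label{4.3}
We can now describe the situation for compact K\"ahler manifolds in all
dimensions.

\begin{thm}\label{thm:kahler}
Let $(M,\om)$ be a compact connected K\"ahler manifold of complex
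dimension $n\geq2$. It has a parabolic contactification if and only if
$[\om]$ satisfies \eqref{cup}. If $n=2$, this is always the case. If
$n\geq3$, it implies that $M$ is projective.
\end{thm}
\begin{proof}
Compact K\"ahler manifolds are formal over $\R$ by \cite{DGMS}, and
hence over $\Q$ by Theorem 12.1 of \cite{Sullivan}. So the first two
statements follow from Theorems \ref{thm:rational} and \ref{thm:four}.

Let $n\geq3$, and assume \eqref{cup} with all $a_i\neq0$. Suppose that
$M$ is not projective. We claim that the classes $z_i$ from
\eqref{square} are of type $(1,1)$. For $n=3$ this follows from
Proposition \ref{prop:threefold}. For $n\geq4$, let $\delta$ be the
derivation of $H^*(M;\C)$ which acts on $H^{p,q}$ as multiplication by
$p-q$. Applying it to \eqref{square} gives $z_i\,\delta z_i=0$, and hence
\[
[\om]^2\,\delta z_i=z_i^2\,\delta z_i=0 .
\]
Since $n-2\geq2$, the hard Lefschetz theorem gives $\delta z_i=0$, which
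proves the claim.

Thus all $c_i$ are rational classes of type $(1,1)$. The K\"ahler cone is
open in $H^{1,1}(M;\R)$, so replacing the $a_i$ by nearby rational
numbers gives a rational K\"ahler class. By Kodaira's embedding theorem
$M$ is projective, which is a contradiction.
\end{proof}

Example (2) of Section \ref{3.4} shows that $[\om]$ itself need not be
proportional to a rational class. Example (3), applied to an abelian
variety, shows that projectivity is not sufficient. Non--algebraic tori
and K3 surfaces show that the bound $n\geq3$ is optimal.

\begin{thebibliography}{99}

\bibitem{BW} W.~M.~Boothby, H.~C.~Wang, \emph{On contact manifolds},
Ann. of Math. \textbf{68} (1958), 721--734.

\bibitem{BT} R.~Bott, L.~W.~Tu, \emph{Differential forms in algebraic
topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{CS} M.~Cahen, L.~J.~Schwachh\"ofer, \emph{Special symplectic
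connections}, J. Differential Geom. \textbf{83} (2009), 229--271.

\bibitem{CHP} F.~Campana, A.~H\"oring, T.~Peternell, \emph{Abundance for
K\"ahler threefolds}, arXiv:1403.3175.

\bibitem{Rumin} A.~\v Cap, T.~Sala\v c, \emph{Pushing down the Rumin
complex to conformally symplectic quotients}, arXiv:1312.2712.

\bibitem{PCS1} A.~\v Cap, T.~Sala\v c, \emph{Parabolic conformally
symplectic structures I; definition and distinguished connections},
arXiv:1605.01161.

\bibitem{PCS2} A.~\v Cap, T.~Sala\v c, \emph{Parabolic conformally
symplectic structures II; parabolic contactification}, arXiv:1605.01897.

\bibitem{DO} O.~Das, W.~Ou, \emph{On the log abundance for compact
K\"ahler threefolds II}, arXiv:2306.00671.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math.
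\textbf{29} (1975), 245--274.

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the
$h$--principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc.,
2002.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational
homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Fox} D.~J.~F.~Fox, \emph{Contact projective structures},
arXiv:math/0402332.

\bibitem{Fujiki} A.~Fujiki, \emph{On the structure of compact complex
manifolds in $\mathcal C$}, Adv. Stud. Pure Math. \textbf{1} (1983),
231--302.

\bibitem{Godement} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie
des faisceaux}, Hermann, 1958.

\bibitem{GG} K.~Grabowska, J.~Grabowski, \emph{Regular contact manifolds:
a generalization of the Boothby--Wang theorem}, arXiv:2304.05891.

\bibitem{GGKM} K.~Grabowska, J.~Grabowski, M.~Ku\'s, G.~Marmo,
\emph{Contactifications: a Lagrangian description of compact Hamiltonian
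systems}, arXiv:2404.19560.

\bibitem{Lin} H.-Y.~Lin, \emph{Algebraic approximations of compact
K\"ahler threefolds}, arXiv:1710.01083.

\bibitem{Meigniez} G.~Meigniez, \emph{Submersions, fibrations and
bundles}, Trans. Amer. Math. Soc. \textbf{354} (2002), 3771--3787.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in
topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des
vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954),
17--86.

\bibitem{Tricerri} F.~Tricerri, \emph{Some examples of locally conformal
K\"ahler manifolds}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{40}
(1982), 81--92.

\bibitem{Ueno} K.~Ueno, \emph{Classification theory of algebraic
varieties and compact complex spaces}, Lecture Notes in Mathematics 439,
Springer, 1975.

\end{thebibliography}

\end{document}
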